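\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{{\bf \sc Lemma}}
\newtheorem{proposition}{{\bf \sc Proposition}}
\newtheorem{observation}{{\bf \sc Observation}}
\newtheorem{example}{{\bf \sc Example}}
\newtheorem*{continuance}{Continuation of Example 1}
\newtheorem*{properties}{{\bf \sc Properties}}

\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Promises across multiple games:\\ countdowns, deadlines, and the optimal assignment of teams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A team that stays together can cooperate in ways that help an organization (``good games'') and in ways that hurt it (``bad games''). Bendor, Bolte, Immorlica, and Jackson characterize the optimal dynamic assignment of teams to two tasks when cooperation in bad games is easy to sustain. We solve their problem in closed form for all payoffs, and find the exact threshold beyond which their policy is no longer optimal. We then allow any number of tasks and games, and noisy information about which games arrive. The best achievable social value is that of a mixture of finite ``countdowns,'' with no more countdowns than there are tasks. This value can always be approached, but it need not be attained.
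\end{abstract}

\section{Introduction}

Members of a team help each other because they expect to work together again. The same expectation lets them collude. Two police officers who rely on each other in an emergency can also rely on each other to keep quiet about a bribe, and a department that separates them to stop the second behavior may lose the first.

\citet{BBIJ}, henceforth BBIJ, turn this tension into a design problem. A designer cannot see what a team does, but she chooses its tasks and decides when to break it up. Tasks generate good and bad games, and the team cooperates whenever it can. If good games are too rare to support cooperation by themselves, then the designer has to pay for good cooperation with opportunities to collude. She would like to pay as little as possible.

BBIJ's main results (their Propositions 4 and 5) say how to do so when there are two tasks, each generating one kind of game, and collusion is so easy that it needs no incentives of its own. A good game is then rewarded with a spell on the bad task whose length is fixed, up to one period. The restriction on collusion matters. If players are strongly tempted to betray each other in bad games, then they do not collude at the end of such a spell, and the reward unravels.

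We first solve the two-task problem without that restriction (Proposition~\ref{prop:two}). An optimal policy tracks one number, the continuation value that the team is owed. Time on the bad task runs this balance down, and a game raises it just enough to deter a deviation. We obtain a formula for the optimal social value. Spells of fixed length are optimal exactly when the temptation in the bad game is at most an explicit threshold, which is strictly above BBIJ's bound. Beyond the threshold, spells must have unbounded length, and the designer gains from observing bad games (Proposition~\ref{prop:info}), which she never does in BBIJ's case.

Our main result concerns the general problem, with arbitrarily many games, tasks that generate any mixture of them, and arbitrary signals about their arrival. The designer may now want a team to cooperate in some games and not in others, so she must keep its continuation value below some thresholds as well as above others. Proposition~\ref{prop:main} shows that the solution still has a simple form. A team moves down a finite ladder of continuation values until a signal resets its promise to one of the temptations. Only a reset leads to a lottery or to reshuffling. The organization needs no more ladders than it has tasks.

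Finally, a team that is meant to cooperate only in good games may have a better equilibrium in which it also colludes. We show that a distant deadline removes such equilibria at arbitrarily small cost. In some cases the cost cannot be brought to zero, so that no optimal policy exists. One consequence is that the third of BBIJ's three conditions for cooperation in good games alone determines whether that outcome can be attained, but not whether it can be approached (Proposition~\ref{prop:deadline}).

\paragraph{The Relationship to the Literature.}
The model and the question are BBIJ's, as is the idea that rewards should be delivered as early as possible. We know of no other solution to their design problem. Incentives are pooled across games as in \citet{BW}, and players coordinate on their best equilibrium as in \citet{RS}.

We use continuation values as a state variable, following \citet{SS}, \citet{TW}, and \citet{APS}, and their shadow prices, following \citet{MM}. A designer who evaluates steady states is more patient than the players. Unequal patience is known to produce cycles and restarts in optimal contracts \citep{OZ,KLM}. \citet{BF19} and \citet{FZ} study principals who pay with randomly arriving opportunities, in the former case through time allowances, and \citet{BF25} study managers who reward workers through assignments when patience differs.

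The closest methods are those of \citet{ZCC}. They solve finite-horizon planning problems with participation constraints by moving along Pareto frontiers, obtain policies that randomize between two actions when a constraint binds, and approximate the infinite-horizon discounted problem. Step~2 in the proof of Proposition~\ref{prop:main} is of the same kind. The new issues here are the finiteness of an exact solution in steady state under coverage constraints, the upper bounds on continuation values, and the selection of the equilibrium by the players. Our deadline construction borrows the idea of pinning down behavior through rarely reached contingencies from \citet{AM} and \citet{FP}.

\section{The Model}\label{sec:model}

Time is discrete, and the players on a team have discount factor $\delta\in(0,1)$. In each period a team faces at most one game from a finite set $\mathcal G$. Each player cooperates or defects, and teammates see each other's actions. Payoffs are normalized to zero when everyone defects. We use the following consequences of BBIJ's Properties 1--5.

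\begin{properties}
In each game $g$:
\begin{enumerate}
\item if all cooperate, then each player gets $c_g>0$, and a unilateral deviation gains $d_g>0$;
\item defecting is strictly dominant and guarantees a nonnegative payoff;
\item if some but not all players cooperate, then the total payoff is negative.
\end{enumerate}
\end{properties}

Cooperation in $g$ has social value $V_g$, which is positive in good games and negative in bad ones.

There is a finite set $\T$ of tasks. Task $t$ draws a game $g\in\mathcal G\cup\{\emptyset\}$ and a signal $s$ from a finite set, with probability $P_t(g,s)$. The players see both before they act, and the designer sees only $s$. Signals of probability zero are ignored throughout. Let
\[
c_{t,s}(w)=\sum_{g:\,d_g\le w}P_t(g\mid s)\,c_g,\qquad
V_{t,s}(w)=\sum_{g:\,d_g\le w}P_t(g\mid s)\,V_g .
\]
These are the expected private and social gains from cooperating in all games with temptation at most $w$. No team can expect a continuation value above
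\[
H=\frac{\delta}{1-\delta}\max_{t}\sum_{g\in\mathcal G}P_t(g)\,c_g .
\]

\subsection{Team Structures}

A \emph{team structure} has a countable set of states, which the players observe. A team in state $z$ works on task $t(z)$. We call a pair $(z,s)$ of a state and a signal a \emph{node}. After the players act at $(z,s)$, the team stays together and moves to $z'$ with probability $m(z'\mid z,s)$. With probability $m^r(z'\mid z,s)$ it is \emph{reshuffled}: its game ends, and a new team starts in state $z'$. These probabilities sum to one.

The designer also chooses a steady state $\overline m$ of the resulting Markov chain, and we discard states of mass zero. A given share $q_t>0$ of the teams must work on task $t$, with $\sum_tq_t=1$. A team that is reshuffled in every period never cooperates, and we call it \emph{idle}.

BBIJ's reactive assignments are the case in which the state records a bounded number of recent tasks and observed games, and the reshuffling rate is constant. A mixture of assignments is a disjoint union of state spaces. Our definition also permits unbounded memory, public lotteries, and state-dependent reshuffling. These additions turn out to be unnecessary in Section~\ref{sec:two}, but we use them in Section~\ref{sec:general}.

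\subsection{Player-Optimal Equilibria}

Each team plays a pure-strategy subgame-perfect equilibrium that maximizes its total payoff.\footnote{BBIJ allow mixing and argue in their Lemma 2 that player-optimal play is pure on the path. We make purity part of the solution concept.} Consider the equations
\begin{equation}\label{eq:fix}
\begin{aligned}
W(z,s)&=\sum_{z'}m(z'\mid z,s)\,U(z'),\\
U(z)&=\delta\sum_sP_{t(z)}(s)\big[c_{t(z),s}(W(z,s))+W(z,s)\big].
\end{aligned}
\end{equation}
Here $W(z,s)$ is what a player loses by deviating at $(z,s)$, and $U(z)$ is the value of being in state $z$ in the next period.

\begin{lemma}\label{lem:eq}
System \eqref{eq:fix} has a greatest solution $W$ with values in $[0,H]$. On the path of any player-optimal equilibrium, all players cooperate in game $g$ at node $(z,s)$ if $d_g\le W(z,s)$, and all defect otherwise.
\end{lemma}

Proofs are collected in Appendix~\ref{app}. The designer maximizes the \emph{social value}
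\[
\sum_z\overline m(z)\sum_sP_{t(z)}(s)\,V_{t(z),s}(W(z,s)).
\]

\section{How Assignments Depend on the Temptation to Collude}\label{sec:two}

We begin with BBIJ's two tasks. The good task generates only game $G$, with probability $a_G>0$, and the bad task generates only game $B$, with probability $a_B>0$. The required shares are $q_G$ and $q_B$, and $V_G>0>V_B$.

The signal is whether a \emph{flag} is raised. A game always raises the flag, and on the task that generates $g$ the flag has total probability $\alpha_g\in[a_g,1]$. Thus $\alpha_g=a_g$ when the designer observes game $g$, and $\alpha_g=1$ when she observes nothing.

The problem is nontrivial when
\begin{equation}\label{eq:range}
d_G>\frac{\delta}{1-\delta}a_Gc_G
\qquad\text{and}\qquad
\max\{d_G,d_B\}<\frac{\delta}{1-\delta}a_Bc_B ,
\end{equation}
in which case $H=\frac{\delta}{1-\delta}a_Bc_B$. The first half of the following observation is BBIJ's Observation 1.

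\begin{observation}\label{obs}
If the first inequality in \eqref{eq:range} fails, then the optimal social value is $q_Ga_GV_G$. If only the second fails, then it is zero.
\end{observation}

BBIJ assume \eqref{eq:range} together with $d_B<\frac{\delta}{1-\delta}a_Gc_G$. We assume only \eqref{eq:range}.

\subsection{Designer-Optimal Assignments}

Consider a team that stays on the good task until a flag is raised and is then promised $d_G$. The value of waiting for that flag is
\[
w_0=\frac{\delta(a_Gc_G+\alpha_Gd_G)}{1-\delta+\delta\alpha_G},
\]
which lies strictly between $\frac{\delta}{1-\delta}a_Gc_G$ and $d_G$. Next, consider a period on the bad task after which the team is promised $y$, raised to $d_B$ after a flag if necessary. This period delivers
\[
\psi(y)=\delta\big[a_Bc_B+\alpha_B\max\{y,d_B\}+(1-\alpha_B)y\big].
\]
Let $w_{n+1}=\psi(w_n)$. For $y<H$ we have $(1-\delta)H+\delta y\le\psi(y)<H$, so $w_n$ increases strictly to $H$.

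The \emph{balance rule} never reshuffles a team. It keeps a balance $w\ge w_0$ and proceeds as follows.
\begin{itemize}
\item If $w\ge w_1$, assign the bad task, and let $y\ge w_0$ be the smallest solution of $\psi(y)=w$.
\item If $w<w_1$, assign the bad task with probability $(w-w_0)/(w_1-w_0)$, and let $y=w_0$. Otherwise assign the good task.
\item After the bad task, the new balance is $\max\{y,d_B\}$ if there was a flag, and $y$ if not. After the good task, it is $d_G$ if there was a flag, and $w_0$ if not.
\end{itemize}
Let $k$ be the smallest $n\ge0$ with $w_n\ge d_B$, and define
\begin{equation}\label{eq:R}
\lambda=\frac{\delta^k}{(1-\delta)(H-w_k)},\qquad
R=\alpha_G\,\lambda\sum_{n\ge0}\delta^{-n}\big(\min\{d_G,w_{n+1}\}-w_n\big)^+ ,
\end{equation}
where $x^+=\max\{x,0\}$. The sum has finitely many nonzero terms.

\begin{proposition}\label{prop:two}
Suppose that \eqref{eq:range} holds. The optimal social value is
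\[
\min\{q_G,\,q_B/R\}\cdot\big(a_GV_G+R\,a_BV_B\big)^+ .
\]
If this value is positive, then the following hold.
\begin{enumerate}
\item It is attained by putting a share $(1+R)\min\{q_G,q_B/R\}$ of the teams on the balance rule and leaving the rest idle. The rule depends only on a bounded number of recent tasks and flags.
\item In every optimal team structure, each team either never cooperates, or always cooperates and is never reshuffled. Teams of the first kind all work on the same task. Teams of the second kind are indifferent in good games, stay on the good task until a flag is raised, and in aggregate spend $R$ periods on the bad task per period on the good task.
\item If $d_B\le w_0$, then in every optimal structure a cooperating team's spell on the bad task lasts $N_B$ or $N_B+1$ periods, where $w_{N_B}\le d_G<w_{N_B+1}$. If $d_B>w_0$, then in every optimal structure these spells have unbounded length.
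\end{enumerate}
\end{proposition}

The form found in BBIJ's Propositions 4 and 5 is therefore optimal if and only if $d_B\le w_0$. Above this threshold, a return to the good task is not a sufficient reward for colluding. Each bad game must then be followed by a chance of more time on the bad task, and the spell can renew itself indefinitely.

The formula for $R$ reflects the cost of delay. The marginal unit of a balance between $w_n$ and $w_{n+1}$ is paid $n$ periods later than the first unit, and so takes $\delta^{-n}$ times as many periods on the bad task. The temptation to deviate in bad games affects the location of the steps $w_n$ and the common factor $\lambda$.

\subsection{The Value of Observing Bad Games}

\begin{proposition}\label{prop:info}
Suppose that \eqref{eq:range} holds. If $d_B\le w_0$, then $R$ does not depend on $\alpha_B$. If $d_B>w_0$, then $R$ is strictly increasing in $\alpha_B$.
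\end{proposition}

A designer who cannot see bad games must renew the team's incentives after every period on the bad task. One who can see them does so only when a game has arrived.

\begin{example}
Take BBIJ's parameters $\delta=3/5$, $c_G=c_B=d_G=1$, $a_G=1/2$, and $a_B=3/4$, and let good games be observed. Then $H=9/8$ and $w_0=6/7$. For every $d_B\le6/7$, equation \eqref{eq:R} gives $R=7/9$, which matches their solution. Their hypothesis is $d_B<3/4$.

Now let $d_B=1$. If bad games are observed, then $w_1=36/35$ and $R=10/9$. After a game of either kind, the rule assigns the bad task with probability $5/6$, and in all other cases it assigns the good task. If bad games are not observed, then $R=10/7$. The best static assignment needs two periods on the bad task per period on the good task.
\end{example}

\section{Assigning Teams to Arbitrary Tasks}\label{sec:general}

We return to the model of Section~\ref{sec:model}. In this section we assume the analog of the second inequality in \eqref{eq:range}:
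\begin{equation}\label{eq:slack}
\max_g d_g<H .
\end{equation}
Section~\ref{sec:bells} removes this assumption.

\subsection{Plans and Countdowns}

Let $D_1<\dots<D_L$ be the distinct temptations, and put $D_0=0$ and $D_{L+1}=H$. A team is at \emph{level} $\ell\in\{0,\dots,L\}$ if it cooperates exactly in the games with $d_g\le D_\ell$. Its continuation value must then lie in $I_\ell=[D_\ell,D_{\ell+1}]$.

An \emph{option} $x$ consists of a task $t$ and, for each signal $s$, a level $\ell_s$ and a \emph{promise} $W_s\in I_{\ell_s}$. Its value to the players and its social value are
\[
U(x)=\delta\sum_sP_t(s)\big[c_{t,s}(D_{\ell_s})+W_s\big],\qquad
v(x)=\sum_sP_t(s)V_{t,s}(D_{\ell_s}).
\]
A \emph{plan} consists of countably many states, an option for each state, transition probabilities $m(z'\mid z,s)$ that sum to one, and a steady state, such that
\begin{equation}\label{eq:pk}
W(z,s)\le\sum_{z'}m(z'\mid z,s)\,U(z')\quad\text{at every node.}
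\end{equation}
Any slack in \eqref{eq:pk} can be taken up by reshuffling. The \emph{outcome} of a plan is its vector of task shares together with the steady-state average of $v$.

Every team structure defines a plan with the same outcome: use the promises from Lemma~\ref{lem:eq} and the transitions $m+m^r$. The converse is not immediate, for two reasons. A plan may ask players to defect when they are exactly indifferent. Also, its promises need not be the \emph{greatest} solution of \eqref{eq:fix}.

A \emph{countdown} is a plan with finitely many states, called \emph{rungs}, which have distinct values $U$ and satisfy the following conditions.
\begin{enumerate}
\item Each rung has one task and one designated \emph{next rung}, which is the same rung or a lower one.
\item After each signal, the promise is either the value of the next rung or one of $D_0,\dots,D_L$. We call the latter a \emph{reset}.
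\item A promise equal to the value of a rung is kept by moving to that rung. A promise between two adjacent rungs is kept by the lottery between them with that mean. A promise below the lowest rung is kept by moving to that rung, with reshuffling taking up the slack.
\end{enumerate}

\begin{continuance}
With $d_B=1$ and both games observed, the balance rule is a countdown with two rungs. The good task has value $6/7$ and the bad task has value $36/35$. The lower rung is the next rung of both, and every game resets the promise to $1$.
\end{continuance}

\subsection{Designer-Optimal Assignments}

\begin{proposition}\label{prop:main}
Suppose that \eqref{eq:slack} holds.
\begin{enumerate}
\item Among all plans with task shares $q$, social value is maximized by a mixture of at most $|\T|$ countdowns. Call the maximum $\V$.
\item The supremum of the social value over all team structures is $\V$. For every $\varepsilon>0$, there is a finite-state team structure with social value at least $\V-\varepsilon$ in which all but a share $\varepsilon$ of the teams have the tasks and levels prescribed by these countdowns.
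\item Suppose that each task generates at most one kind of game, and that this game always comes with the same signal. Then $\V$ is attained by a finite-state team structure in which each team either is idle, or always cooperates and is never reshuffled.
\end{enumerate}
\end{proposition}

For intuition, consider the designer's marginal cost of raising a promise. A unit paid one period later is worth only $\delta$ units to the players, but costs the same in steady state. At an optimum, the marginal cost therefore falls by the factor $\delta$ in each period, and the promise falls with it. The new promise is the same after all signals, except where it would leave the interval $I_\ell$ for the desired level. There it is moved to the nearest endpoint, which is a reset. An upward reset buys cooperation, and a downward reset prevents it.

This argument leaves open the possibility of infinitely many rungs. That is ruled out because a promise grows with interest: small differences between promises are magnified from one period to the next, so promises cannot decrease forever toward a limit. Part 3 extends BBIJ's Lemma 3 to any number of tasks and games.

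\subsection{Deadlines}

To implement a plan, the designer runs it for a long but fixed number of periods. She then settles the outstanding promise with a lottery between reshuffling and a durable posting in which the team cooperates in everything. The value of that posting is unambiguous, so backward induction determines all earlier continuation values. As the deadline recedes, postings take up a vanishing share of time.

The next result shows that some loss of this kind can be unavoidable. Let there be one task, which generates $G$ and $B$ with probabilities $p_G,p_B>0$, and let the designer observe nothing.

\begin{proposition}\label{prop:deadline}
Suppose that $d_G<d_B<H$ and $d_G\le\frac{\delta}{1-\delta}p_Gc_G$. Then the supremum of the social value is $p_GV_G$, the value of cooperation in good games alone. It is attained if and only if
\begin{equation}\label{eq:third}
\frac{p_Gc_G}{p_Bc_B}>\frac{d_G}{d_B-d_G}.
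\end{equation}
\end{proposition}

Inequality \eqref{eq:third} is the third condition in BBIJ's Proposition 1. When it fails, any constant reshuffling rate that preserves good cooperation also permits collusion, because future collusion supports current collusion. A deadline breaks this chain.

\section{Concluding Remarks}

A designer who pays teams with future opportunities needs to remember only what each team is owed, and finitely many amounts suffice. With two tasks, the cost of good cooperation is the single ratio $R$. Whether fixed rotations are optimal, and whether it pays to monitor opportunities for corruption, both depend on the comparison of $d_B$ with $w_0$.

The general result is less explicit. We do not have a formula for the rungs or a bound on their number. Nor do we characterize all cases in which the supremum is attained, beyond Propositions~\ref{prop:main} and~\ref{prop:deadline}.

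\section{Bells and Whistles}\label{sec:bells}

\paragraph{Computation.}
Assume \eqref{eq:slack}. Let $t^*$ be a task that attains the maximum in the definition of $H$, and put
\[
\Delta=H-D_L,\qquad \overline w=H-\tfrac12(1-\delta)\Delta,\qquad \overline V=\max_g|V_g|.
\]
Take a finite grid $E\subset[0,H]$ that contains $D_0,\dots,D_{L+1}$ and $\overline w$. Let $f(w,t)\ge0$ be the mass of teams that enter a period with promise $w\in E$ and receive task $t$. Let $f(w,t,s,\ell,w')\ge0$ be the part of this mass that sees signal $s$ and receives level $\ell$ and promise $w'\in E\cap I_\ell$. Let $\V_E$ be the value of the linear program that maximizes $\sum f(w,t,s,\ell,w')V_{t,s}(D_\ell)$ subject to
\begin{gather*}
\sum_{\ell,w'}f(w,t,s,\ell,w')=P_t(s)f(w,t),\qquad \sum_wf(w,t)=q_t,\\
\sum_tf(w',t)=\sum_{w,t,s,\ell}f(w,t,s,\ell,w'),\\
w\sum_tf(w,t)\le\delta\sum_{t,s,\ell,w'}f(w,t,s,\ell,w')\big[c_{t,s}(D_\ell)+w'\big].
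\end{gather*}

\begin{proposition}\label{prop:lp}
There is a finite grid with $\V_E=\V$. For any grid whose gaps are at most $\eta$,
\[
0\le\V-\V_E\le\frac{8\overline VH}{q_{t^*}(1-\delta)^3\Delta^2}\,\eta .
\]
\end{proposition}

\paragraph{Games that are too tempting.}
Now drop \eqref{eq:slack}. Let $D_1<D_2<\cdots$ be all the distinct temptations, and let
\[
F_j=\frac{\delta}{1-\delta}\max_t\sum_{g:\,d_g\le D_j}P_t(g)c_g ,
\]
with $\T_j$ the set of maximizing tasks. Redefine $L$ as the largest $j$ with $D_j<F_j$, or zero if there is none. The \emph{reduced model} treats every game with $d_g>D_L$ as no game. It satisfies \eqref{eq:slack} if $L\ge1$, and has only idle teams if $L=0$.

Call $j>L$ \emph{borderline} if $F_j=D_j$. If a set $A$ of tasks is contained in $\T_j$ for some borderline $j$, let $j(A)$ be the largest such $j$. A \emph{borderline type} is a team that always works on one task $t\in A$ and is at level $j(A)$. For given payoffs and tasks, such types exist for only finitely many values of $\delta$.

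\begin{proposition}\label{prop:border}
For all parameter values, the supremum of the social value equals the highest value of a mixture, with task shares $q$, of borderline types and countdowns of the reduced model. At most $|\T|$ components are needed.
\end{proposition}

\appendix
\section{Proofs}\label{app}

We use two standard facts about a countable Markov chain with a steady state of full support. Its states split into closed irreducible \emph{classes}, and a closed set of states receives no flow from outside.

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
Write \eqref{eq:fix} as $W=\Gamma W$. The map $\Gamma$ is monotone and preserves the set of functions with values in $[0,H]$. By Tarski's theorem it has a greatest fixed point $W$, and
\begin{equation}\label{eq:tarski}
X\le\Gamma X\quad\text{implies}\quad X\le W .
\end{equation}
Let the players cooperate exactly when $d_g\le W(z,s)$, and defect forever after any deviation. The continuation payoff on the path is $W$. Deviating from cooperation gains $d_g$ and loses $W(z,s)\ge d_g$, and deviating from defection gains nothing. So this is an equilibrium.

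Let $X(z,s)$ be the supremum, over all equilibria, of the average continuation payoff after play at $(z,s)$. By Properties 1--3, $X\in[0,H]$, and each player's continuation payoff is always nonnegative. If all cooperate in $g$, then each player's continuation payoff is at least $d_g$, so $d_g\le X(z,s)$. Any other profile has an average stage payoff of at most zero. Hence $X\le\Gamma X$, and so $X\le W$.

Thus no equilibrium has full cooperation where $d_g>W(z,s)$. By Properties 1 and 3, the rule above gives the unique highest total stage payoff subject to this restriction, at every node and in every game. Any equilibrium that departs from it on the path is therefore strictly worse.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs}]
If the first inequality fails, keep the teams on the good task together and leave the others idle. This gives $q_Ga_GV_G$, which is an upper bound.

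Otherwise, suppose that some class has cooperation in $G$. It also has cooperation in $B$, since if not, $W\le\frac{\delta}{1-\delta}a_Gc_G<d_G$ throughout the class. So some node has $W\ge\max\{d_G,d_B\}$. If the second inequality fails, this forces $W=H>\frac{\delta}{1-\delta}a_Gc_G$. The team is then never again reshuffled or assigned the good task, which contradicts irreducibility. Hence there is no cooperation in $G$, and leaving all teams idle is optimal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
\emph{Step 1: A cost function.} Fix $M$ with $w_M>\max\{d_G,d_B\}$. Let $J$ be the continuous function on $[0,H]$ that is zero on $[0,w_0]$, has slope $\lambda\delta^{-n}$ on $[w_n,w_{n+1}]$ for $n<M$, and has slope $\lambda\delta^{-M}$ on $[w_M,H]$. It is convex and nondecreasing, and $R=\alpha_GJ(d_G)$. We claim that
\begin{equation}\label{eq:id}
J(\psi(y))=1+\alpha_BJ(\max\{y,d_B\})+(1-\alpha_B)J(y)\quad\text{for }y\in[w_0,w_M].
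\end{equation}
Both sides are continuous and piecewise linear. On $(w_n,w_{n+1})$, both have slope $\lambda\delta^{-n}$ above $d_B$ and slope $(1-\alpha_B)\lambda\delta^{-n}$ below $d_B$. They agree at $y=w_k$, because $w_{k+1}-w_k=(1-\delta)(H-w_k)$ gives $J(w_{k+1})-J(w_k)=1$. This proves \eqref{eq:id}.

\medskip\noindent
\emph{Step 2: An inequality for each state.} Take any team structure and a state $z$ whose task generates game $g$. Let $W_1$ and $W_0$ be the continuation values with and without a flag, and let $\overline J(z)=\alpha_gJ(W_1)+(1-\alpha_g)J(W_0)$. Statements about $W_0$ are vacuous if $\alpha_g=1$. Call $z$ \emph{active} if $W_1\ge d_g$. We claim that
\begin{equation}\label{eq:state}
J(U(z))\le\overline J(z)+
\begin{cases}
0&\text{if $z$ is inactive,}\\
-R&\text{if $z$ is active and good,}\\
1&\text{if $z$ is active and bad.}
\end{cases}
\end{equation}

If $z$ is inactive, then $U=\delta[\alpha_gW_1+(1-\alpha_g)W_0]$, so $J(U)\le\delta\overline J$ by convexity. Equality in \eqref{eq:state} requires $\overline J=0$, and hence $U\le\delta w_0<w_0$.

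If $z$ is active and good, then the definition of $w_0$ gives
\[
U=(1-\delta)w_0+\delta\alpha_G(w_0+W_1-d_G)+\delta(1-\alpha_G)W_0 .
\]
Convexity and $w_0<d_G$ imply $J(w_0+W_1-d_G)\le J(W_1)-J(d_G)$. Hence $J(U)\le\delta(\overline J-R)$, where $\overline J\ge R$. Equality in \eqref{eq:state} requires $\overline J=R$, that is, $W_1=d_G$ and $W_0\le w_0$. In that case $U\le w_0$, and $U=w_0$ only if $W_0=w_0$.

If $z$ is active and bad and $U\le w_0$, then \eqref{eq:state} holds strictly. Otherwise, let $U$ lie in the piece of $J$ with slope $\lambda\delta^{-n}$. Put $\sigma=\lambda\delta^{1-n}$ and $y_1=\max\{w_n,d_B\}$. Since $w_{n+1}=\psi(w_n)$, equation \eqref{eq:id} gives
\begin{align*}
J(U)&=J(w_{n+1})+\lambda\delta^{-n}(U-w_{n+1})\\
&=1+\alpha_B\big[J(y_1)+\sigma(W_1-y_1)\big]+(1-\alpha_B)\big[J(w_n)+\sigma(W_0-w_n)\big].
\end{align*}
The minimizers of the convex function $J(w)-\sigma w$ are $[w_{n-1},w_n]$ if $n\ge1$, and $\{w_0\}$ if $n=0$. So $w_n$ minimizes it on $[0,H]$, and $y_1$ minimizes it on $[d_B,H]$. This proves \eqref{eq:state}. Equality requires $W_0,W_1\ge w_0$. If $d_B\le w_0$, it requires both to be in the set of minimizers.

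\medskip\noindent
\emph{Step 3: The upper bound.} Counting reshuffling as a value of zero, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
J(W(z,s))\le\sum_{z'}m(z'\mid z,s)J(U(z')).
\end{equation}
Let $f_G$ and $f_B$ be the masses of active good and active bad states. Averaging \eqref{eq:jensen} and \eqref{eq:state} in the steady state,
\[
\sum_z\overline m(z)\overline J(z)\le\sum_z\overline m(z)J(U(z))\le\sum_z\overline m(z)\overline J(z)+f_B-Rf_G .
\]
Thus $f_B\ge Rf_G$. The social value is $f_Ga_GV_G+f_Ba_BV_B$, with $f_G\le q_G$ and $f_B\le q_B$, so it is at most the stated amount. If that amount is zero, idle teams attain it. If it is positive, a structure attains it exactly when $f_G=\min\{q_G,q_B/R\}$ and $f_B=Rf_G$. The latter requires equality in \eqref{eq:state} and \eqref{eq:jensen} everywhere.

\medskip\noindent
\emph{Step 4: The balance rule.} If the balance is in $[w_n,w_{n+1})$ and the bad task is assigned, then $y<w_n$ when $n\ge1$, and $y=w_0$ when $n=0$. Hence the balance stays below $w_M$, and only finitely many balances are reachable from $w_0$, $d_G$, and $d_B$.

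The states of the rule are the good task, with $U=w_0$, and the bad task with parameter $y$, with $U=\psi(y)$. The balances solve \eqref{eq:fix} with cooperation in every game, so they are the greatest solution. Equality holds in \eqref{eq:state}, by \eqref{eq:id} and the definition of $R$. It holds in \eqref{eq:jensen} because $J$ is linear on $[w_0,w_1]$. So $f_B=Rf_G$ in any steady state, and the stated mixture is optimal.

The last $M+1$ tasks and flags determine the balance. If they include a good task, the balance can be computed forward from it. If they do not, then some flag among them raised the balance to $d_B$, since otherwise the good task would have been reached. Every later flag in the spell also sets the balance to $d_B$, so it can be computed forward from the last flag. This proves part 1.

\medskip\noindent
\emph{Step 5: Necessity.} Consider an optimal structure with positive value. The function $J$ has kinks at $w_0,\dots,w_M$. So equality in \eqref{eq:jensen} at a node with $W\ge w_0$ implies that the team is not reshuffled and that all successors have $U\ge w_0$. If $W\in[w_n,w_{n+1}]$ with $n<M$, they have $U\in[w_n,w_{n+1}]$, and if $W=w_0$, they have $U=w_0$.

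Let $A=\{z:U(z)\ge w_0\}$. By Step 2, every state in $A$ is active and all its continuation values are at least $w_0$. So $A$ is closed and has no reshuffling, and therefore receives no flow from outside. Active bad states lie in $A$. Active good states lead into $A$ after a flag, so they also lie in $A$. Thus $A$ is the set of active states.

Within $A$, the good states are those with $U=w_0$. They have $W_1=d_G$ and $W_0=w_0$, so they are followed by a good state unless there is a flag. Since $f_G=q_G$ or $f_B=q_B$, all inactive teams work on one task. This proves part 2.

Suppose that $d_B\le w_0$. A promise in $[w_n,w_{n+1}]$ with $1\le n<M$ is followed by a bad task and then by a promise in $[w_{n-1},w_n]$. A promise in $[w_0,w_1]$ is followed either by the good task, or by one bad task and the promise $w_0$. Starting from $d_G$, the spell therefore lasts $N_B$ or $N_B+1$ periods.

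Suppose instead that $d_B>w_0$. Then every flag on the bad task leaves a promise above $w_0$, which is followed by another bad task with positive probability. This proves part 3.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:info}]
If $d_B\le w_0$, then $k=0$ and no $w_n$ depends on $\alpha_B$. So let $d_B>w_0$, and compare two values $\alpha<\alpha'$ of $\alpha_B$. Primes denote objects defined with $\alpha'$. Note that $w_1'>w_1$.

A designer with flag probability $\alpha$ can run the rule for $\alpha'$, by treating an unflagged period on the bad task as flagged with probability $(\alpha'-\alpha)/(1-\alpha)$. All games still see cooperation, and the values $U$ are unchanged. So $f_B=R'f_G$ with $f_G>0$. By Step 3 of the previous proof, it suffices to find a node at which \eqref{eq:jensen} is strict, with $J$ defined using $\alpha$.

A balance above $w_1'$ is followed with positive probability by a lower balance $y>w_0$. So the balance reaches $(w_0,w_1']$, and the bad state with $y=w_0$ has positive mass. Consider this state when there is no true flag. Since $d_B>w_0$, it is followed with positive probability by a bad state, whose value is at least $w_1'$. It is also followed with positive probability by the good state, whose value is $w_0$. This is clear if $\alpha'<1$, and follows from $d_B<w_1'$ if $\alpha'=1$. As $J$ has a kink at $w_1\in(w_0,w_1')$, inequality \eqref{eq:jensen} is strict.
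\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}, part 1]
For an option $x$ with task $t$, let $o(x)=(e_t,v(x))\in\mathbb R^{\T}\times\mathbb R$, where $e_t$ is a unit vector. The outcome of a plan is the steady-state average of $o$. We show that the set of outcomes of plans is compact and is the convex hull of the outcomes of countdowns.

\medskip\noindent
\emph{Step 1: A discounted problem.} Fix $\theta\in\mathbb R^{\T}\times\mathbb R$ and $\beta\in(\delta,1)$. For $w\in[0,H]$, consider the equation
\begin{align*}
h(w)&=\max\big\{\E[Q(x)]:\ \E[U(x)]\ge w\big\},\\
Q(x)&=\theta\cdot o(x)+\beta\sum_sP_t(s)h(W_s),
\end{align*}
where the maximum is over lotteries on the compact set of options. Some option has $U=H$, so the constraint is feasible. For continuous $h$, the right side is bounded, concave, nonincreasing, and upper semicontinuous in $w$, and therefore continuous. It is a contraction in $h$. So there is a continuous, concave, nonincreasing solution $h$.

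In any plan, \eqref{eq:pk} gives $h(W(z,s))\ge\sum_{z'}m(z'\mid z,s)Q(z')$. Let $\overline o$ be the outcome of the plan, and let $\overline h$ be the steady-state average of $h(W(z,s))$. Averaging gives $\overline h\ge\theta\cdot\overline o+\beta\overline h$, so
\begin{equation}\label{eq:bound}
\theta\cdot\overline o\le(1-\beta)h(0).
\end{equation}

\medskip\noindent
\emph{Step 2: A policy that attains $h(0)$.} For $\Lambda\ge0$, let $w^-(\Lambda)\le w^+(\Lambda)$ be the smallest and largest maximizers of $h(w)+\Lambda w$. If $\Lambda<\Lambda'$, then $w^+(\Lambda)\le w^-(\Lambda')$. Call $w^+(0)$ and the points $w^\pm(\Lambda)$ with $\Lambda>0$ \emph{corners}.

We have $h(U(x))\ge Q(x)$ for every option. Also, $h(w)+\Lambda w\le\E[Q+\Lambda U]$ under an optimal lottery for $w$. Hence
\[
\max_w\,[h(w)+\Lambda w]=\max_x\,[Q(x)+\Lambda U(x)].
\]
If $x$ attains the right side, then $U(x)$ attains the left side and $h(U(x))=Q(x)$. If $w$ attains the left side, then its optimal lottery is carried by options that attain the right side, and $\E[U]\ge w$, with equality if $\Lambda>0$.

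For a corner $w=w^\pm(\Lambda)$, we can therefore choose a maximizing option $x(w)$ with the largest (respectively, smallest) value of $U$, and it satisfies $U(x(w))=w$ and $Q(x(w))=h(w)$. Each of its promises $W_s$ is the largest (smallest) maximizer of $\beta h(W)+\delta\Lambda W$ on $I_{\ell_s}$. By concavity, $W_s$ is the point of $I_{\ell_s}$ closest to the corner
\[
y(w)=w^\pm(\delta\Lambda/\beta)\le w .
\]
So each promise is either $y(w)$ or one of $D_0,\dots,D_L$.

For each $j\le L$ we define a lottery $\pi_j$ on corners under which $h$ has mean $h(D_j)$. If $D_j\le w^+(0)$, let $\pi_j$ be the point mass at $w^+(0)$, the lowest corner. Otherwise $w^+(0)<D_j<H$, so $h$ has a supergradient $-\Lambda<0$ at $D_j$. Let $\pi_j$ be the lottery on $w^-(\Lambda)$ and $w^+(\Lambda)$ with mean $D_j$. Between these two points, $h$ is linear and there is no corner.

Now run the following chain from $w^+(0)$. At corner $w$, use option $x(w)$. If the realized promise is $y(w)$, move there, and otherwise draw from the corresponding $\pi_j$. The chain satisfies $h(w)=\theta\cdot o(x(w))+\beta\,\E[h(w_{\rm next})]$. Its expected discounted sum of $\theta\cdot o$ is therefore $h(w^+(0))=h(0)$.

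\medskip\noindent
\emph{Step 3: Passing to steady states.} A \emph{pattern} $\kappa$ specifies a task and a level for each signal. It also marks each signal either as continuing, or as a reset to an endpoint $D_j$, $j\le L$, of its interval. There are finitely many patterns. Let $\gamma_\kappa$ be the probability of continuing, and let $\rho_{\kappa j}$ be the probability of a reset to $D_j$. If all continuing signals carry the promise $y$, then the value to the players is an affine function $U_\kappa(y)$ with slope $\delta\gamma_\kappa$.

Let $\mathcal Y$ be the set of pairs $(\kappa,y)$, with $y\in[0,H]$, such that $y$ lies in the interval of every continuing signal, $y\le U_\kappa(y)$, and $y=0$ if $\gamma_\kappa=0$. This set is compact. Each pair defines an option, and each $x(w)$ is given by such a pair.

Let $\mathcal M$ be the set of tuples $(\nu,\pi_0,\dots,\pi_L)$, where $\nu$ is a probability measure on $\mathcal Y$ and each $\pi_j$ is a probability measure on $[0,H]$, that satisfy two conditions.
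\begin{itemize}
\item[(a)] For every continuous $\phi$,
\[
\int\phi(U_\kappa(y))\,d\nu=\int\Big[\gamma_\kappa\phi(y)+\sum_j\rho_{\kappa j}\textstyle\int\phi\,d\pi_j\Big]d\nu .
\]
\item[(b)] For each $j$, one of the following holds: $\pi_j$ has mean $D_j$ and is carried by two points $a\le b$ with $\nu(a<U<b)=0$; or $\pi_j$ is a point mass at some $b\ge D_j$ with $\nu(U<b)=0$.
\end{itemize}
Both conditions are preserved under weak limits. For (b), pass to a subsequence on which the same alternative holds and $a$ and $b$ converge, and apply the portmanteau theorem to open intervals. Hence $\mathcal M$ is compact, and so is $\mathcal O=\{\int o\,d\nu:(\nu,\pi)\in\mathcal M\}$.

Let $\nu_\beta$ be the discounted occupation measure on $\mathcal Y$ of the chain in Step 2, normalized to have mass one. Together with the lotteries from that step, it satisfies (b), and it satisfies (a) up to an error of $2(1-\beta)\max|\phi|$. Moreover, $\theta\cdot\int o\,d\nu_\beta=(1-\beta)h(0)$. Take a limit point as $\beta\to1$. It lies in $\mathcal M$, and by \eqref{eq:bound} it does at least as well in direction $\theta$ as every plan. Since $\theta$ was arbitrary, the separating hyperplane theorem shows that every plan's outcome lies in the compact set $\operatorname{conv}\mathcal O$.

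\medskip\noindent
\emph{Step 4: Finitely many values.} Fix an element of $\mathcal M$. Call $y$ a \emph{child} of $w$ if $y<w$ and some $(\kappa,y)\in\mathcal Y$ has $\gamma_\kappa>0$ and $U_\kappa(y)=w$. Each $w$ has at most one child per pattern.

There is no infinite line of descent $y_1>y_2>\cdots$. Such a line would converge to some $y_\infty$, and one pattern $\kappa$ would satisfy $y_n=U_\kappa(y_{n+1})$ for infinitely many $n$. Then $y_\infty=U_\kappa(y_\infty)$, and for those $n$,
\[
y_n-y_\infty=\delta\gamma_\kappa(y_{n+1}-y_\infty)<y_{n+1}-y_\infty ,
\]
a contradiction.

Let $\Omega$ consist of the supports of the $\pi_j$, the fixed points of the contractions $U_\kappa$, and all descendants of these finitely many points. By K\"onig's lemma, $\Omega$ is finite.

Let $\nu'$ be the restriction of $\nu$ to $\{U\notin\Omega\}$. Condition (a) extends to bounded measurable $\phi$. A pair with $U\in\Omega$ and $\gamma_\kappa>0$ has $y\in\Omega$, so
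\[
\int\phi(U)\,d\nu'=\int\gamma_\kappa\phi(y)\,d\nu'\quad\text{whenever $\phi$ vanishes on $\Omega$.}
\]
Taking $\phi=\mathbf 1_{\Omega^c}$ shows that $\gamma_\kappa=1$ and $y\notin\Omega$, $\nu'$-almost everywhere. Taking $\phi(w)=w\mathbf 1_{\Omega^c}(w)$ then gives $\int(U-y)\,d\nu'=0$. But $y<U$ whenever $U\notin\Omega$, since $U$ is then not a fixed point. So $\nu'=0$. A pattern and a value of $U$ determine $y$, so $\nu$ has finite support.

\medskip\noindent
\emph{Step 5: Countdowns.} Keep the $\pi_j$ fixed. The probability measures on the support of $\nu$ that satisfy (a) form a polytope containing $\nu$, and they all satisfy (b). Consider a vertex, and suppose that $U$ takes $K$ values on its support.

By (a), no pair in that support sends flow to any other value. On that support, (a) therefore consists of $K$ linear equations, which sum to zero. With the normalization there are at most $K$ independent equations, so the vertex has at most $K$ atoms. Thus it has exactly one pair for each value. Take these values as rungs. By (a), the vertex is a steady state, and every $y$ or $\pi_j$ that is used is carried by rungs. By (b), resets are kept as in the definition of a countdown. So the vertex is a countdown.

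It follows that $\operatorname{conv}\mathcal O$ consists of outcomes of mixtures of countdowns. Mixtures of plans are plans, so it is exactly the set of outcomes of plans. Idle teams give an outcome with shares $q$, so a best such outcome exists by compactness. The best outcome is a boundary point of $\operatorname{conv}\mathcal O$ in the $|\T|$-dimensional affine space where shares sum to one. By Carath\'eodory's theorem in a supporting hyperplane, it is a mixture of at most $|\T|$ outcomes of countdowns.
\end{proof}

The remaining proofs use the following perturbation. Recall $t^*$, $\Delta$, $\overline w$, and $\overline V$ from Section~\ref{sec:bells}.

\begin{lemma}\label{lem:slack}
Take a plan and $p\in(0,1)$, and let $\eta=p(1-\delta)\Delta/2$. At each node put $\widehat W=\min\{W,(1-p)W+pD_L\}$, which lies in the same interval $I_\ell$ as $W$ and is at most $H-p\Delta$. Replace $W$ by any $W'\in I_\ell\cap[\widehat W-\eta,\widehat W]$, and let $U'$ denote the resulting values of the options. Then
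\[
W'(z,s)\le(1-p)\sum_{z'}m(z'\mid z,s)U'(z')+p\overline w .
\]
\end{lemma}

\begin{proof}
Since $W'\ge W-p\Delta-\eta$, we have $U'\ge U-\delta(p\Delta+\eta)$. Also, $p\overline w=pD_L+p\Delta-\eta$. By \eqref{eq:pk}, the right side is at least
\[
(1-p)W+pD_L+(1-\delta)p\Delta-(1+\delta)\eta=(1-p)W+pD_L+(1-\delta)\eta\ge W'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}, parts 2 and 3]
Every team structure defines a plan, so its value is at most $\V$. Fix the finite optimal plan from part 1, with steady state $\overline m$.

\medskip\noindent
\emph{Postings.} For $w\in(D_L,H)$, a \emph{$w$-posting} is a state with task $t^*$ in which a team remains until it is reshuffled. Reshuffling occurs in each period with probability
\[
r(w)=\frac{(1-\delta)(H-w)}{(1-\delta)H+\delta w}\ \ge\ \frac{(1-\delta)(H-w)}{H}.
\]
Cooperation in all games gives $W=w>D_L$ and $U=(1-\delta)H+\delta w>w$. No solution of \eqref{eq:fix} can be higher there, whatever the rest of the structure is.

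\medskip\noindent
\emph{The construction.} Take $p$ small enough that $\eta<\min_\ell(D_{\ell+1}-D_\ell)$. In Lemma~\ref{lem:slack}, let $W'=\widehat W-\eta$ where $\widehat W$ is the upper endpoint of its interval, and let $W'=\widehat W$ elsewhere. Every $W'$ then lies in $[D_\ell,D_{\ell+1})$. Fix $w^\circ\in(H-p\Delta,H)$ and a deadline $T$.

The states are two postings and the pairs $(z,\tau)$ with $1\le\tau\le T$, where $(z,\tau)$ has the task of $z$. Transitions are as follows.
\begin{itemize}
\item From $(z,\tau)$ with $\tau<T$, after signal $s$, move to $(z',\tau+1)$ with probability $(1-p)m(z'\mid z,s)$. Move to the $\overline w$-posting with probability $p$.
\item From $(z,T)$, move to the $w^\circ$-posting.
\item When a posting ends, start the new team at $(z,1)$, with $z$ drawn from $\overline m$.
\end{itemize}
At each node $((z,\tau),s)$, also reshuffle the team, independently of the next state. Choose the probability so that the expected continuation value is exactly $W'(z,s)$ when each state $(z',\tau+1)$ has value $U'(z')$. This is possible by Lemma~\ref{lem:slack} when $\tau<T$, and because $W'<w^\circ$ when $\tau=T$.

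The greatest solution of \eqref{eq:fix} is known at the postings. It therefore equals $W'$ at $\tau=T$. Since $W'\in[D_\ell,D_{\ell+1})$, the team is at the planned level there, and $(z,T)$ has value $U'(z)$. By backward induction the same holds at every $\tau$.

At each $\tau$, the plan state $z$ has distribution $\overline m$. One cycle spends an expected $(1-(1-p)^T)/p$ periods outside postings, and at most $1/r(\overline w)+(1-p)^{T-1}/r(w^\circ)$ periods in them. Letting $T\to\infty$ and then $p\to0$, the steady-state share $\xi$ of postings tends to zero.

\medskip\noindent
\emph{Coverage.} The task shares are now $(1-\xi)q+\xi e_{t^*}$. Give this structure mass $q_{t^*}/((1-\xi)q_{t^*}+\xi)$, and fill the remaining demand for each task with idle teams. At least a share $1-\xi/q_{t^*}$ of all teams then follow the plan. Since $0\le\V\le\overline V$, the social value is at least
\begin{equation}\label{eq:loss}
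\V-2\xi\overline V/q_{t^*}.
\end{equation}
This proves part 2.

\medskip\noindent
\emph{Part 3.} Call a state of the optimal plan active if its task generates a game and the plan prescribes cooperation in that game. An inactive state has $v=0$ and, by \eqref{eq:pk}, $U(z)\le\delta\,\E[U(z_{\rm next})\mid z]$. In a class that contains active states, it follows that $U(z)$ is at most the expected value of $U$ at the first active state reached from $z$.

In each such class, let the chain jump directly to the next active state, with no reshuffling. The restriction of $\overline m$ to the active states is invariant for the new chain, and \eqref{eq:pk} still holds. So the promises satisfy $W\le\Gamma W$, and by \eqref{eq:tarski} these teams cooperate in every game. Replace the mass of inactive states by idle teams on the same tasks. The task shares and the social value are unchanged.
\end{proof}

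\begin{proof}[Proof of Proposition~\ref{prop:deadline}]
Consider the one-state plan with promise $d_G$ and cooperation in $G$ only. It satisfies \eqref{eq:pk}, since $d_G\le\delta(p_Gc_G+d_G)$. Its value $p_GV_G$ is an upper bound for all plans. By Proposition~\ref{prop:main}, this is the supremum.

Let $\zeta=1+p_Bc_B/(p_Gc_G)$, so that \eqref{eq:third} is equivalent to $\zeta d_G<d_B$. In any team structure, continuation values under cooperation in both games are $\zeta$ times those under cooperation in $G$ only.

If \eqref{eq:third} holds, choose the constant reshuffling rate at which the latter value is $d_G$. Then $W\le\zeta d_G<d_B$, and the team cooperates in $G$ only.

Conversely, a structure with value $p_GV_G$ has $d_G\le W<d_B$ at every node. If \eqref{eq:third} fails, then $\zeta W\ge d_B$ at every node, and so $\zeta W$ also solves \eqref{eq:fix}. This contradicts the fact that $W$ is the greatest solution.
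\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lp}]
Take a plan with task shares $q$ and promises in $E$. The steady-state law of the previous promise, the task, the signal, the level, and the new promise is feasible for the program and has the same value.

Conversely, take a feasible $f$. After a promise $w$, draw the task in proportion to $f(w,\cdot)$. Then, independently for each signal $s$, draw a level and a promise in proportion to $f(w,t,s,\cdot,\cdot)$. With the options drawn in this way as states, the constraints give a steady state with shares $q$ and \eqref{eq:pk}.

So $\V_E$ is the best value of a plan with promises in $E$. Hence $\V_E\le\V$, with equality if $E$ contains the finitely many promises of the optimal countdowns.

For the bound, let $p=2\eta/((1-\delta)\Delta)$. If $p\ge1$, the bound exceeds $\overline V$ and is trivial. Otherwise, apply Lemma~\ref{lem:slack} to the optimal plan, rounding each $\widehat W$ down to $E$. Let each node lead to the $\overline w$-posting with probability $p$, and let the posting end in a state drawn from $\overline m$. This is a plan with promises in $E$, and the share of the posting is
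\[
\xi\le\frac{p}{r(\overline w)}\le\frac{4H\eta}{(1-\delta)^3\Delta^2}.
\]
Restoring coverage as in \eqref{eq:loss} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:border}]
Consider one class of a team structure, and let $j$ be the highest level reached in it. All values in the class are at most $F_j$, where $F_0=0$. If $j\le L$, the class defines a plan of the reduced model.

If $j>L$, then some node has $D_j\le W\le F_j\le D_j$. So $j$ is borderline and $W=F_j$. This requires that the team is not reshuffled, and that every successor has a task in $\T_j$ and $W=F_j$ after every signal. By irreducibility, the same holds throughout the class. Let $A$ be its set of tasks. The constant $D_{j(A)}$ solves \eqref{eq:fix} on the class, so $j=j(A)$. The outcome of the class is thus a mixture of borderline types.

Hence every outcome lies in the convex hull of the borderline types and the countdowns of the reduced model. This set is compact by the proof of Proposition~\ref{prop:main}, and Carath\'eodory's theorem applies as before.

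It remains to approach each point of this set. For a finite plan of the reduced model, the deadline construction yields a single class in which reshuffling occurs. By the previous paragraphs, this class never exceeds level $L$ in the original model. Its greatest solution thus also solves the reduced system, and by \eqref{eq:tarski} the two models have the same greatest solution.

For a borderline type with task $t\in A$, take a team that is never reshuffled and draws its tasks independently from $A$, with full support and with probability close to one on $t$. The constant $D_{j(A)}$ solves \eqref{eq:fix}, so the team's level exceeds $L$ and therefore equals $j(A)$.

Mixing these structures gives task shares arbitrarily close to $q$. Since every $q_t$ is positive, scaling down slightly and adding idle teams restores coverage at a vanishing cost.
\end{proof}

\end{document}
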